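\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\res}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\Large\bf A converse to non-renormalization\\ for planar Wess-Zumino models}

\vspace{1cm}

{\bf Abstract}

\end{center}

We determine, to all orders in perturbation theory and with no gradient expansion, which couplings of an $N=1$ Wess-Zumino model in 2+1 dimensions are protected for every choice of cutoff function. The number of superfields and the polynomial superpotential are arbitrary. Each irreducible interacting sector either has $N=2$ supersymmetry, or generates every term allowed by flavour symmetries and time reversal. No fixed number of loops distinguishes the two cases: we give models without $N=2$ supersymmetry whose superpotential is uncorrected up to any prescribed order.

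\vspace{1.5cm}

Two mechanisms are known to protect a superpotential in 2+1 dimensions. With $N=2$ supersymmetry, holomorphy forbids all perturbative corrections \cite{holo}. With $N=1$ there is no holomorphy, but the superpotential is odd under time reversal. Gaiotto, Komargodski and Wu showed that this fact, combined with flavour symmetries, can forbid many terms and give exact moduli spaces \cite{gkw}. The question considered here is whether an $N=1$ model can be protected for any other reason.

Alexandre found, at the lowest order of the gradient expansion, that the $Q^4$ model of one real superfield has its mass dressed, while its interaction is unchanged and no new one appears \cite{alex}. He pointed out that derivative terms would modify this result, and left their study open. The model was later studied with the functional renormalization group \cite{frg} and at two loops, where $\beta_g=5g^3/24\pi^2$ (see \cite{twoloop} and references therein). The beta functions of general renormalizable models are now known at four loops \cite{fourloop}. Such computations cannot tell which models are protected to all orders. Symmetry arguments do not settle this either, since they say which terms are absent but not which are present, and loop corrections sometimes vanish with no apparent reason \cite{magic}.

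Our method starts from the fact that both known theorems hold for any shape of the Wilsonian cutoff \cite{wilson}. If a correction vanishes for every shape, different graphs can be separated from one another, and a large class of them must vanish individually. This leaves an algebraic problem for the coupling tensors, which can be solved completely.

We will find that there is no third mechanism. In an irreducible interacting model without $N=2$ supersymmetry, the only linear relations obeyed by the loop corrections are those of \cite{gkw}. In particular, the interaction of highest degree is always renormalized. To our knowledge this converse has not been established before. We will also see that the first correction can be postponed to an arbitrarily high loop order.

\vspace{.5cm}

Consider $n$ real superfields $Q$, with values in $V=\mathbb{R}^n$. With the superspace conventions of \cite{gates}, the bare action is
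\be
S[Q]=\int d^3x\,d^2\theta\left\{\frac12\,Q\cdot D^2Q+W(Q)\right\},
\ee
where $W$ is a real polynomial of degree $d$. For a constant background $\phi\in V$, let $T_k(\phi)$ be the symmetric tensor of $k$-th derivatives of $W$, for $2\le k\le d$, and let $H=T_2$. The tensor $T_d$ does not depend on $\phi$.

Since the matrices $H(\phi)$ are symmetric, $V$ is an orthogonal sum of minimal subspaces invariant under all of them. Then $W$ is a sum of functions on these blocks, which describe independent models. A model with one block is called {\it irreducible}. A block of degree at most 2 is free, and corrects the superpotential at most by a constant. It is thus enough to study irreducible models with $d\ge3$.

The model {\it has $N=2$ supersymmetry} if there is an orthogonal matrix $J$ such that
\be
J^2=-1,\qquad JH(\phi)=-H(\phi)J\quad\mbox{for all }\phi .
\ee
In the complex coordinates $Z$ defined by $J$, this means that $W=\mathrm{Re}\,h(Z)$ with $h$ holomorphic. This is the $N=2$ Wess-Zumino model written in $N=1$ superspace.

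A {\it cutoff} is a smooth function $c(p^2)$, with $0\le c\le1$ and compact support in $0<p^2<\infty$. It multiplies the massless propagator of every superfield, and thus selects the Euclidean momenta that are integrated out. The propagator is proportional to
\be
\frac{c(p^2)}{p^2}\,D^2\delta^2(\theta-\theta')=\frac{c(p^2)}{p^2}\,e^{\theta\hat p\theta'},
\qquad \int d^2\theta\,d^2\theta'\,e^{\theta\hat p\theta'}=-p^2,
\ee
where $\hat p$ is a symmetric $2\times2$ matrix, linear in $p$.

The effective superpotential is the non-derivative part of the effective action, written in terms of the bare fields. It reads $W+\sum_{L\ge1}\hbar^LU_L[c]$, with
\be\label{rules}
U_L[c](\phi)=\sum_G\frac{\eta_G}{|\mathrm{Aut}\,G|}\,w_G(\phi)\int\prod_{i=1}^Ld^3k_i\;D_G(p)\prod_e\frac{c(p_e^2)}{p_e^2}.
\ee
The sum runs over one-particle-irreducible vacuum graphs with $L$ loops and valences between 2 and $d$. The constant $\eta_G\neq0$ depends only on the numbers of vertices and edges. The {\it weight} $w_G$ is obtained by placing $T_k(\phi)$ at each $k$-valent vertex and contracting indices along the edges. The Grassmann integration gives
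\be\label{DG}
D_G(p)=\int\prod_{v\ne v_0}d^2\theta_v\,
\exp\Big(\sum_{e=(v,v')}\theta_v\,\hat p_e\,\theta_{v'}\Big)\Big|_{\theta_{v_0}=0}.
\ee
By momentum conservation, the exponent is invariant under a common shift of the $\theta_v$. Hence $D_G$ does not depend on the root $v_0$.

At fixed $L$, the sum (\ref{rules}) is infinite only because of the two-valent vertices. It converges if $c$ is replaced by $tc$ with $t$ small, and is summed by the usual massive propagators, whose denominators are $p^2+c^2H^2$. These are bounded away from zero on the support of $c$. Therefore $U_L[c](\phi)$ is defined for every cutoff, and is analytic in $\phi$ and along any straight segment of cutoffs.

The polynomial $D_G$ is homogeneous, of degree one less than the number of vertices. Changing the sign of all momenta shows that only graphs with an odd number of vertices contribute. This gives the selection rule of \cite{gkw}. Call {\it symmetry} a pair $(\sigma,\epsilon)$, with $\sigma$ an isometry of $V$ and $\epsilon=\pm1$, such that
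\be
W(\sigma\phi)=\epsilon\,W(\phi)+\mbox{affine function of }\phi .
\ee
The affine term is tolerated because it does not enter (\ref{rules}), and the case $\epsilon=-1$ involves time reversal. A function $u$ is {\it allowed} if $u(\sigma\phi)=\epsilon\,u(\phi)$ for all symmetries. The weight of any graph with an odd number of vertices is an allowed polynomial.

Finally, let $\ell$ be a linear combination of values and derivatives, of order at most $M$, at finitely many backgrounds $\phi_1,\dots,\phi_r$. For example, $\ell$ may extract one Taylor coefficient. We say that $\ell$ is {\it protected} if
\be
\ell\big(U_L[c]\big)=0\qquad\mbox{for all }L\ge1\mbox{ and all cutoffs }c .
\ee
By the above, $\ell$ is protected if it vanishes on all allowed polynomials. Our aim is to prove the converse for irreducible models with $d\ge3$ and no $N=2$ supersymmetry.

\vspace{.5cm}

We first study the Grassmann factor. Suppose that the vertices other than the root form two sets, and that each edge not touching the root joins one set to the other. The exponent in (\ref{DG}) is then bilinear in the variables of the two sets, so that
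\be\label{balance}
D_G=0\quad\mbox{unless the two sets have the same size.}
\ee
If $G$ is bipartite, we can place the root in its smaller class (in either class if the sizes are equal), and we find $D_G=0$. Now for $W=\mathrm{Re}\,h$, each vertex is a derivative of $h$ or of $\bar h$, and each edge joins a holomorphic index to an antiholomorphic one. Hence $w_G=0$ unless $G$ is bipartite. This is the usual $N=2$ theorem: all the $U_L[c]$ vanish.

We need a criterion in the opposite direction. An {\it odd ear} is a path with an odd number of edges, whose ends (possibly equal) are old vertices and whose interior vertices are new. A graph has an {\it odd ear decomposition} if it can be built from one vertex by attaching odd ears successively. These are the factor-critical graphs of matching theory \cite{lovasz}. For parameters $\alpha_e>0$, define
\be
I_G(\alpha)=\int\prod_{i=1}^Ld^3k_i\;D_G(p)\,\exp\Big(-\sum_e\alpha_ep_e^2\Big),
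\ee
with $I_G=1$ for a single vertex without edges.

Let $G$ be obtained from $G'$ by attaching an ear with $2j$ interior vertices. Take the root in $G'$, and take as new loop momentum the momentum $q$ of the ear, returning along a fixed path of $G'$. The $4j$ new Grassmann variables must be supplied by the edges of the ear. Each power of $q$ supplies two of them if it comes from an edge between interior vertices, and at most one otherwise. The lowest order in $q$ therefore involves only the edges between interior vertices. The first of these vertices can then be saturated only by using its edge to the second one twice, which also saturates the second one, and so on. We obtain
\be
D_G=(-q^2)^j\,D_{G'}+O(|q|^{2j+1}).
\ee
Set $\alpha_e=t$ on the ear and rescale $q\to q/\sqrt t$. By dominated convergence,
\be
\lim_{t\to\infty}t^{\,j+3/2}\,I_G=I_{G'}\int d^3q\,(-q^2)^je^{-(2j+1)q^2},
\ee
and the last integral is not zero. Induction on the number of ears gives:

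\res{(A)}{If $G$ has an odd ear decomposition, $I_G$ does not vanish identically.}

\vspace{.5cm}

We next use the cutoff to separate the graphs. The {\it reduction} of a graph is obtained by erasing its two-valent vertices and merging the corresponding edges. We call $G$ {\it rigid} if its reduction has no self-loop and is 3-connected. This means that it has at least four vertices and stays connected when any two are deleted; multiple edges are allowed. Such a graph also stays connected when one vertex and one edge, or two edges, are deleted. We call $G$ {\it good} if it is rigid and has an odd ear decomposition. Good graphs are one-particle-irreducible.

Let $\ell$ be protected, and fix $L$. Insert $c=\sum_{i=1}^Et_ic_i$ in $\ell(U_L[c])=0$, with cutoffs $c_i$ and small $t_i\ge0$, and take the coefficient of $t_1\cdots t_E$. This selects the finitely many graphs with $E$ edges, which all have the same $\eta_G$. The functions $c_i$ are distributed over the edges in all possible ways.

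The resulting identity is linear in each $c_i$. No $p_e$ vanishes identically in a one-particle-irreducible graph, so the identity extends by dominated convergence to $c_i=p^2e^{-\alpha_ip^2}$. Thus
\be\label{sum}
\sum_G\ \sum_{\rm labellings}\frac{\ell(w_G)}{|\mathrm{Aut}\,G|}\,I_G(\alpha)=0,
\ee
where a labelling is a bijection between the edges and $\alpha_1,\dots,\alpha_E$. In three dimensions, the Gaussian integration gives \cite{bw}
\be
I_G=\frac{R_G(\alpha)}{\Psi_G(\alpha)^{3/2}},\qquad
\Psi_G=\sum_{{\rm spanning\ trees}\ \tau}\ \prod_{e\notin\tau}\alpha_e ,
\ee
where $R_G$ is a rational function.

The polynomial $\Psi_G$ has degree at most one in each variable, so it has no repeated factor. Its coefficients are 0 or 1, so two different such polynomials are not proportional. Their ratio is therefore not the square of a rational function. It follows that the square roots of the different $\Psi_G$ are linearly independent over $\mathbb{C}(\alpha)$: they transform with different characters under the Galois group of the field that they generate. The terms of (\ref{sum}) with a given $\Psi$ must then cancel among themselves.

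The polynomial $\Psi_G$ determines the spanning trees. By Whitney's theorem \cite{whitney,bw}, a labelled graph with the same spanning trees as a 2-connected graph $G$ is obtained from $G$ by a sequence of twists. A twist cuts the graph at two vertices and glues one side back with these two vertices exchanged.

If $G$ is rigid, deleting two vertices leaves all remaining vertices of valence at least 3 in one component. One side of the cut thus consists only of single edges, or chains of two-valent vertices, running between the two cut vertices. The twist merely reverses the order of the labels along these chains. It does not change the unlabelled graph. It does not change $I_G$ either, since the edges of a chain carry the same momentum. The terms of (\ref{sum}) with this $\Psi$ therefore add up to a positive multiple of $\ell(w_G)I_G$. With (A), we obtain:

\res{(B)}{If $\ell$ is protected, then $\ell(w_G)=0$ for every good graph $G$.}

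\vspace{.5cm}

From now on the model is irreducible, has $d\ge3$, and does not have $N=2$ supersymmetry. We turn to the algebraic meaning of these assumptions.

A {\it letter} is a vertex $T_k(\phi)$ of which two legs are regarded as matrix indices, the other $k-2$ being left free. A {\it word} is a chain of letters, possibly empty, and gives a matrix for each value of its free indices. By Taylor's formula, the letters at any one background span the same space of matrices as the Hessians at all backgrounds. Let ${\cal A}_0$ and ${\cal A}_1$ be the spans of the words of even and odd length, and let ${\cal A}={\cal A}_0+{\cal A}_1$.

No invertible matrix $X$ can satisfy
\be\label{braid}
T_d(Xx,y,\dots)=-T_d(x,Xy,\dots)
\ee
for all arguments. Indeed, moving $X$ around three slots of the symmetric tensor would give $T_d(Xx,\dots)=-T_d(Xx,\dots)$, and hence $T_d=0$.

The commutant of ${\cal A}$ is closed under transposition. By irreducibility, its symmetric elements are scalars and its non-zero elements are invertible. An antisymmetric element satisfies (\ref{braid}), and so must vanish. The commutant is thus $\mathbb{R}$, and by the double commutant theorem ${\cal A}$ is the algebra of all real $n\times n$ matrices.

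The intersection ${\cal A}_0\cap{\cal A}_1$ is a two-sided ideal, so it is either ${\cal A}$ or zero. Suppose that it is zero. The map equal to $+1$ on ${\cal A}_0$ and to $-1$ on ${\cal A}_1$ is then an automorphism of the matrix algebra, and is therefore inner. This gives an invertible $X$ that anticommutes with every $H(\phi)$. The same holds for $X^T$, so $X^TX^{-1}$ is a scalar and $X^T=\pm X$.

A symmetric $X$ would satisfy (\ref{braid}). If $X$ is antisymmetric, then $X^2=-X^TX$ is a negative scalar, and a multiple of $X$ is a complex structure $J$, which we have excluded. Hence:

\res{(C)}{At any background, the words of even length span all $n\times n$ matrices.}

\vspace{.5cm}

We now show that good graphs can imitate any other graph. Let $B$ be a graph with an odd number of vertices and valences between 2 and $d$. It may be disconnected or one-particle-reducible. Let $m$ be its number of half-edges, which is even. We may assume $m\ge4$, since adding a component made of two vertices $T_d$ joined by $d$ edges multiplies $w_B$ by a non-zero constant.

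Order the half-edges so that those of each vertex are consecutive. Then
\be
w_B(\phi)=\langle b(\phi),\delta\rangle,
\ee
where $b(\phi)\in V^{\otimes m}$ is the tensor product of the vertices and $\delta\in V^{\otimes m}$ pairs the half-edges.

A {\it ring} is built as follows. Take a cycle of $3m$ vertices $T_d$. Call every third one a {\it port} and the others {\it posts}. At each of the $m$ ports, select one of the remaining legs as an {\it input}. Insert a word of even length on each edge of the cycle and on each input, and leave all other legs free. A ring defines a linear map $O(\phi)$ from $V^{\otimes m}$ to the tensor space of its free legs.

At any background, the maps $O(\phi)$ of all the rings have no common null vector. To see this, note that by (C), linear combinations of their components allow each word to be replaced by an arbitrary matrix. Choose a non-zero component $t$ of $T_d$. With matrices of rank one in place of the words, and suitable values of the free indices, every vertex can be made equal to $t$, while the inputs are contracted with arbitrary linear forms $f_1,\dots,f_m$. The result is $t^{3m}f_1\otimes\dots\otimes f_m$, and these products span the dual of $V^{\otimes m}$.

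We can therefore choose finitely many rings such that
\be
P(\phi)=\sum_OO(\phi)^TO(\phi)
\ee
is positive definite at $\phi_1,\dots,\phi_r$. Graphically, $O^TO$ is a ring together with its mirror image, each free leg being joined to its image by an edge that we call a {\it rung}.

Let $\chi$ be the product of the characteristic polynomials of the $P(\phi_i)$. Then $\chi(0)\ne0$, and we can set
\be
\rho(y)=1-\left(\frac{\chi(y)}{\chi(0)}\right)^{M+1}.
\ee
By the Cayley-Hamilton theorem, $\rho(P(\phi))=1+O(|\phi-\phi_i|^{M+1})$ near each $\phi_i$, so that
\be\label{imitate}
\ell(w_B)=\ell\big(\langle b,\rho(P)\,\delta\rangle\big).
\ee
Since $\rho(0)=0$, the function $\langle b,\rho(P)\delta\rangle$ is a linear combination, with constant coefficients, of the weights
\be\label{cyl}
w_G=\langle b,\,O_1^TO_1\cdots O_j^TO_j\,\delta\rangle,\qquad j\ge1 .
\ee
It remains to check that these graphs $G$ are good.

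The graph $G$ is a stack of rings $C_1,\dots,C_{2j}$. The rings $C_{2i-1}$ and $C_{2i}$ are mirror images, joined by rungs. The inputs of $C_{2i}$ are joined to those of $C_{2i+1}$. The inputs of $C_1$ end on the vertices of $B$, and those of $C_{2j}$ are joined in pairs. Define the {\it skeleton} of $G$ by removing all words with their rungs, and keeping one rung at each post and none at the ports. One recovers $G$ by placing an even number of new vertices on each edge of the skeleton, and then adding rungs.

Both operations preserve odd ear decompositions, so it is enough to find one for the skeleton. For the first ear, follow $C_1$, but for each vertex of $B$ skip the two posts between its first two ports and pass through that vertex instead. The length of this cycle is $3m$ minus the number of vertices of $B$, which is odd. Each skipped pair of posts is then added as an ear of length 3.

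Each further ring is an even cycle. It has two vertices at odd distance that are joined to the preceding ring, namely two adjacent posts or two consecutive ports. One arc between them, with the two joining edges, is an odd ear, and the other arc is then an odd ear too. All remaining edges are ears of length 1.

For rigidity, consider first the reduction of the skeleton, in which two-valent vertices of $B$ become edges between distinct ports. It has no self-loop. Delete any two of its vertices.

\begin{itemize}
\item The posts of a mirror pair form a prism over a cycle of length $2m$, with the ports placed on distinct edges. A prism is 3-connected, so the surviving posts of the pair remain connected.
\item Consecutive pairs are joined by $m\ge4$ disjoint paths of the form post, port, port, post. All surviving posts thus lie in one component.
\item A surviving port is attached to this component unless its two neighbouring posts were deleted. In that case nothing else was deleted. Its input then leads, directly or through a vertex of $B$, to another port, whose neighbouring posts survive.
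\item A surviving vertex of $B$ is adjacent to at least three ports, one of which survives.
\end{itemize}

The skeleton is therefore rigid. Now insert the letters as two-valent vertices, and add the missing rungs one at a time. A rung between vertices that already have valence at least 3 preserves rigidity. Any other rung joins interior points of two edges of the reduction. These edges have no common end, because a word and its mirror image lie on edges of the reduced skeleton that have no common end.

This last operation preserves 3-connectedness, as is well known. After two vertices are deleted, the surviving old vertices remain connected. A surviving new vertex either keeps an old neighbour, or has lost both of them and is connected through the other new vertex. Thus every graph in (\ref{cyl}) is good, and (\ref{imitate}) together with (B) gives:

\res{(D)}{If $\ell$ is protected, then $\ell(w_B)=0$ for every graph $B$ with an odd number of vertices.}

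\vspace{.5cm}

The last step is to pass from graphs to allowed polynomials. The list $T(\phi)=(T_2,\dots,T_d)$ can be identified with the polynomial $W(\phi+\cdot)$ modulo affine terms. The pairs $(\sigma,\epsilon)$, with $\sigma$ any isometry, act on the space of such lists. Let $\Omega$ be the orbit of $W$, made of the classes of $\epsilon\,W\circ\sigma$. It contains every $T(\phi)$. As an orbit of an algebraic group action, it is an embedded submanifold.

Given an allowed polynomial $u$, define a function on $\Omega$ by
\be
f(\epsilon\,W\circ\sigma)=\epsilon\,u(\sigma(0)).
\ee
Two pairs that give the same point of $\Omega$ differ by a symmetry, so $f$ is well defined and smooth. It is invariant under $O(n)$, odd under $T\to-T$, and satisfies $f(T(\phi))=u(\phi)$.

Take a compact neighbourhood of the points $T(\phi_i)$ in $\Omega$, invariant under $O(n)$ and under $T\to-T$. Extend $f$ smoothly from it to the space of lists, and approximate the extension by polynomials, together with its derivatives up to order $M$. After averaging over the compact group, these polynomials are $O(n)$-invariant and odd, and they still approximate $f$ on this neighbourhood.

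By the first fundamental theorem of invariant theory \cite{weyl}, $O(n)$-invariant polynomials are linear combinations of complete contractions of the tensors. Odd ones are thus linear combinations of weights $w_B$ with an odd number of vertices. If $\ell$ is protected, it vanishes on these by (D), and in the limit $\ell(u)=0$. We have proved:

\res{Theorem.}{Consider an irreducible model with a polynomial superpotential of degree $d\ge3$. If it has $N=2$ supersymmetry, all the $U_L[c]$ vanish. If it does not, $\ell$ is protected if and only if it vanishes on every allowed polynomial.}

By finite-dimensional duality, the second case can be restated as follows. For any allowed polynomial $u$ and any $M$, some finite linear combination of the corrections $U_L[c]$ has the same Taylor expansion as $u$, up to order $M$, at $\phi_1,\dots,\phi_r$.

Let us apply this to the interaction itself. Contracting $T_{d-1}(\phi)$ with $T_d$ on $d-1$ indices gives a vector $y(\phi)=\gamma\phi+\mbox{const}$. Here $\gamma$ is the symmetric matrix obtained by contracting two copies of $T_d$ on $d-1$ indices. Its kernel consists of the vectors that annihilate $T_d$, and its range is the orthogonal complement of this kernel. Therefore
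\be
u(\phi)=T_d\big(y(\phi),\dots,y(\phi)\big)
\ee
has degree exactly $d$. It is the weight of a graph with $2d+1$ vertices, so it is allowed, and so are its odd powers. Their derivatives of highest order are non-zero constants, and we obtain:

\res{Corollary.}{In an irreducible model of degree $d\ge3$ without $N=2$ supersymmetry, the coupling of degree $d$ is corrected at some loop order, around any given background. Couplings of arbitrarily high degree are generated as well.}

These corrections do not require special cutoffs. If $\ell(U_L[c_*])\ne0$, then by analyticity $\ell(U_L[c])$ has only finitely many zeros on the segment from any cutoff $c_0$ to $c_*$. A cancellation at $c_0$ is thus destroyed by an arbitrarily small change of shape.

For the model of \cite{alex}, the only non-trivial symmetry is $Q\to-Q$, so every even power of $Q$ receives a correction. For the model $W=Q_1Q_2Q_3$ of \cite{gkw}, the allowed polynomials are $Q_1Q_2Q_3$ times the symmetric polynomials in $Q_1^2,Q_2^2,Q_3^2$. The Theorem shows that all of these are generated, with no linear relation between their coefficients.

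\vspace{.5cm}

We finally show that the Theorem cannot be reduced to a statement at fixed loop order. We give two families of models, one with a marginal interaction and one whose whole superpotential is uncorrected to high order.

The first adapts the twisted theory spaces of Arkani-Hamed, Cohen and Georgi \cite{twist}, who used them to delay the effects of supersymmetry breaking, including $N=2\to N=1$, in four-dimensional gauge theories. For odd $K\ge3$, take complex superfields $Z_1,\dots,Z_K$ and
\be\label{ring}
W=g\,\mathrm{Re}\left(Z_1^2Z_2^2+\dots+Z_{K-1}^2Z_K^2+Z_K^2\bar Z_1^2\right),\qquad g\ne0 .
\ee
If any one monomial is removed, the rest has $N=2$ supersymmetry, after conjugation of some of the fields. Expand $w_G$ by assigning a monomial to each vertex. If $G$ has fewer than $K$ vertices, every assignment misses a monomial, so $w_GD_G=0$. A quartic term at $L$ loops comes from graphs with $L+1$ vertices. The interaction is therefore not renormalized up to and including $K-2$ loops.

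On the other hand, the $i$-th monomial provides a letter that connects the planes of $Z_i$ and $Z_{i+1}$, with $Z_{K+1}=Z_1$. Up to a constant, it acts by complex conjugation for $i<K$ and by the identity for $i=K$. Since $K$ is odd, the product of these $K$ matrices has a non-zero trace. Such a trace receives no contribution from a free block, nor from a block with a complex structure $J$. The Corollary thus applies, and the quartic coupling is corrected at some higher order.

For the second family, fix $s\ge2$. Take one complex superfield $Z$ and $2s-1$ real superfields $X$, with
\be\label{minimal}
W=\mathrm{Re}\,\big(X\cdot F(Z)\big),\qquad F(Z)=\sum_{i=1}^{2s-1}f_iZ^i .
\ee
The dot denotes the complex bilinear product on $\mathbb{C}^{2s-1}$. Since every complex symmetric matrix is a Gram matrix, the vectors $f_i$ can be chosen such that
\be\label{gram}
F(Z)\cdot F(Z')=\kappa\left[(Z-Z')^{2s}-Z^{2s}-Z'^{\,2s}\right],\qquad\kappa\ne0 .
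\ee
The derivatives of $F$ at one point then satisfy
\be\label{iso}
F^{(a)}\cdot F^{(b)}=0\qquad\mbox{for }a,b\ge1,\quad a+b<2s .
\ee
In particular $F'\cdot F'=0$, so $\mathrm{Re}\,F$ is the Weierstrass representation of a minimal surface \cite{osserman}.

Expand $w_G$ into terms in which each vertex is holomorphic (a derivative of $X\cdot F$) or antiholomorphic. A vertex has at most one $X$ leg, and a $Z$ line joins vertices of opposite kinds. Call {\it defect} an $X$ line that joins two vertices of the same kind. If their valences are $k$ and $k'$, the defect gives the factor $F^{(k-1)}\cdot F^{(k'-1)}$ or its conjugate. By (\ref{iso}), a non-zero term requires
\be
(k-2)+(k'-2)\ge2s-2 .
\ee
We combine this with Euler's relation $2(L-1)=\sum_v(k_v-2)$, in which all terms are non-negative.

\begin{itemize}
\item With no defect, $G$ is bipartite and $D_G=0$.
\item Two defects have no common vertex. With two or more, $2(L-1)\ge4s-4$.
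\item With exactly one defect, say between holomorphic vertices, place the root at one of its ends. By (\ref{balance}), $D_G\neq0$ requires exactly one more holomorphic vertex than antiholomorphic ones. Counting the ends of the other edges gives $\sum_{\rm hol}k_v-2=\sum_{\rm anti}k_v$. The sum of $k_v-2$ is therefore the same for both kinds, and again $2(L-1)\ge4s-4$.
\end{itemize}

Hence, for all backgrounds and all cutoffs,
\be
U_L[c]=0\qquad\mbox{for }1\le L\le2s-2 .
\ee

These models have no free block. A vector $(\zeta,x)$ in such a block would annihilate all third derivatives of $W$, which gives $\zeta F''=0$ and then $x\cdot F''=0$ identically. Thus $\zeta=0$ and $x\cdot f_i=0$ for $i\ge2$. By (\ref{gram}), the $f_i$ form a basis, with $f_i\cdot f_j\ne0$ exactly when $i+j=2s$. So $x$ is proportional to the null vector $f_{2s-1}$, and being real, it vanishes. Since the number $2s+1$ of real superfields is odd, some interacting block has odd dimension and cannot have $N=2$ supersymmetry.

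The case $s=2$ corresponds to Enneper's surface, and is renormalizable. With $Y$ and $Z$ complex, $X$ real, and real non-zero parameters, it reads
\be
W=\mathrm{Re}\left(\mu\,YZ+\nu\,XZ^2+g\,\bar YZ^3\right),\qquad\nu^2=-3\mu g .
\ee
This model of five real superfields has no correction to its superpotential at one or two loops, although the Corollary shows that no symmetry protects it to all orders.

\vspace{.5cm}

To conclude, holomorphy and the symmetry rule of \cite{gkw} account for all the linear, cutoff-independent non-renormalization theorems for the superpotential of irreducible planar Wess-Zumino models. The pattern found in \cite{alex} within the gradient expansion, with a dressed mass and an untouched interaction, holds beyond it in none of these models. Either nothing is corrected, or the interaction is corrected too. The models (\ref{ring}) and (\ref{minimal}) show that an $N=1$ interaction can nevertheless remain exact, with no truncation in derivatives, up to any given loop order.

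The result is perturbative, and assumes canonical kinetic terms and no gauge fields. It concerns the whole Wilsonian superpotential, finite parts included. It does not assert that the corrections are ultraviolet divergent, and it does not exclude an accidental cancellation in one particular scheme. We have also not determined the first order at which a given model is corrected. Extending the argument to Chern-Simons matter theories, for which the supergraph rules are different, remains open.

\end{document}
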